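# A short proof of local energy decay on slowly varying nontrapping backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two point local energy decay theorem of Metcalfe, Sterbenz and Tataru, under their hypotheses and with the same dependence of the constants. One Morawetz identity and the propagation of defect measures reduce the theorem to the absence of finite energy modes for operators with frozen coefficients. The same identity excludes these modes at nonzero frequency. We also give short proofs of the other principal results of their paper: the exponential dichotomy and trichotomy, and the spectral characterization of local energy decay.

## 1. Introduction

### 1.1 The main theorem

On $\mathbb R_t\times\mathbb R^3_x$ let
$$P=(D_\alpha+A_\alpha)g^{\alpha\beta}(D_\beta+A_\beta)+V,\qquad D=-i\partial,$$
with $g$ Lorentzian and $A,V$ complex. Let $m$ be the Minkowski metric, $r=|x|$, $B_\rho=\{r<\rho\}$ and $\Omega_k=\{2^k\le\langle x\rangle<2^{k+1}\}$. Put
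$$\|(h,A,V)\|_{AF}=\sum_{k\ge0}\sup_{\mathbb R\times\Omega_k}\Big(\sum_{j\le2}\langle x\rangle^j|\partial^jh|+\sum_{j\le1}\langle x\rangle^{1+j}|\partial^jA|+\langle x\rangle^2|V|\Big).$$
Let $P^s$ be $P$ with its coefficients frozen at $t=s$. For stationary $P$, let $P_\omega$ be obtained by replacing $D_t$ with $\omega$. The hypotheses of [MST] are the following.

- **(H1)** The norm $\|(g-m,A,V)\|_{AF}$ is at most $M_0$, and its restriction to $r>R_0$ is at most a small universal constant $\mathbf c$. Time slices are uniformly spacelike and $\partial_t$ is uniformly timelike. We include these bounds in $M_0$: $g^{00}\le-1/M_0$ and $g^{ij}\xi_i\xi_j\ge|\xi|^2/M_0$.
- **(H2)** No null geodesic spends more than time $T_0$ in $B_{R_0}$.
- **(H3)** $\|U\|_{\dot H^1}\le K_0\|P^s_0U\|_{\dot H^{-1}}$ for all $s$ and all $U\in\dot H^1$.
- **(H4)** $(g-m,A,V)=(g_1,A_1,V_1)+(g_2,A_2,V_2)$, where $\|(g_1,A_1,V_1)\|_{AF}+\|\partial_t(g_2,A_2,V_2)\|_{AF}\le\epsilon$.

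On $[0,T]$ define
$$\|u\|_{LE^1}=\sup_k2^{-k/2}\|(\partial u,\langle x\rangle^{-1}u)\|_{L^2([0,T]\times\Omega_k)},\qquad \|f\|_{LE^*}=\sum_k2^{k/2}\|f\|_{L^2([0,T]\times\Omega_k)}.$$
Throughout, $\mathbf u=(u,u_t)$ is continuous with values in $\mathcal E=\dot H^1\times L^2$, and
$$\mathsf S=\|u\|_{LE^1}+\sup_{[0,T]}\|\mathbf u\|,\qquad \mathsf F=\|Pu\|_{LE^*+L^1L^2},$$
$$\mathsf D_0=\|\mathbf u(0)\|+\mathsf F,\qquad \mathsf D=\mathsf D_0+\|\mathbf u(T)\|.$$

**Theorem 1** (two point local energy decay; [MST, Theorem 2.15]). *There are $\epsilon_0,C>0$, depending only on $R_0,M_0,T_0,K_0$, such that (H1)–(H4) with $\epsilon\le\epsilon_0$ imply $\mathsf S\le C\mathsf D$ for all $T$ and $u$.*

### 1.2 Previous work and what is new

Local energy estimates go back to Morawetz. For small $AF$ perturbations of the d'Alembertian they were proved in [MT].

The only earlier proof of Theorem 1 that I know is that of [MST]. It removes the boundary terms by an extension argument and then treats three ranges of time frequencies separately:

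- high frequencies, by a global escape function;
- medium frequencies, by gluing interior and exterior space-time Carleman estimates;
- low frequencies, by weighted elliptic estimates and a further exterior estimate.

A commutator estimate for the frequency cutoffs joins the pieces. The extensions to damped waves in [Ko, KM] use the same scheme; see also [AT].

The theorems in this paper are those of [MST]. What is new is the proof. Set
$$e[u]=|\partial u|^2+r^{-2}|u|^2,\qquad I(R)=\int_0^T\!\!\int_{B_R}e[u],\qquad B=B_{4R_0},\qquad \ell=\|u\|_{L^2([0,T]\times B)}.$$
We prove two inequalities.

**(A)** For all $R\ge4R_0+1$, $\;I(R)\le C_1\ell^2+CR(\mathsf D^2+\mathsf{DS})$, where $C_1$ is *independent of $R$*.

**(B)** For every $\eta>0$ there is $R\ge4R_0+1$ such that $\ell^2\le\eta I(R)+C_\eta\mathsf D^2$ once $\epsilon$ is small.

Theorem 1 follows by taking $\eta=1/(2C_1)$. The key observation is the uniformity in (A), which comes from keeping a factor $1/R$ in the usual exterior Morawetz estimate. It lets us use the *unweighted* energy on an arbitrarily large ball in (B). A failure of (B) then produces a mode of finite energy, so (B) follows from one compactness argument covering all frequencies.

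This removes the extension argument, the frequency decomposition and its commutator estimate, the low frequency theory, the space-time Carleman estimates and the escape function. It also shows that Theorem 1 needs slow variation only in $L^\infty$ on one fixed ball. The price is that our constants, though uniform, are not explicit.

Sections 2–5 prove Theorem 1. Sections 6 and 7 treat the other principal theorems. No result of [MST] is used.

### 1.3 Standard facts and notation

Besides well-posedness in $\mathcal E$ and interior elliptic regularity, we use three classical local facts.

**(F1) Unique continuation** [H, §17.2]. Let $g^{ij}$ be real, Lipschitz and positive definite on $\mathbb R^3$. If $U\in H^2_{loc}$ satisfies $|g^{ij}\partial_i\partial_jU|\le C(|\nabla U|+|U|)$ and vanishes on a nonempty open set, then $U=0$.

**(F2) Defect measures** [G, Ta]. If $u_n\rightharpoonup0$ in $H^1_{loc}(O)$, $O\subset\mathbb R^4$, then along a subsequence there is a Radon measure $\mu\ge0$ on $O\times\mathbb S^3$ with $\langle bQ_1u_n,Q_2u_n\rangle\to\int bq_1\bar q_2\,d\mu$. Here $b\in C_c(O)$, and the $Q_i$ are properly supported classical pseudodifferential operators of order one with principal symbols $q_i$.

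**(F3) The Calderón–Coifman–Meyer estimate** [CM]. If $Q\in\mathrm{Op}\,S^1_{1,0}$, then $\|[Q,b]\|_{L^2\to L^2}\le C_Q\|b\|_{W^{1,\infty}}$.

Constants $C_*,c_*$ are absolute, while $C,c$ may depend on $R_0,M_0,T_0,K_0$. Integrations by parts are justified by Friedrichs' mollifier lemma.

Let $\gamma(x)$ be the supremum over $t$ of the bracket in $\|(g-m,A,V)\|_{AF}$. Write
$$P=L+D_\alpha a^\alpha+a^\alpha D_\alpha+W,\qquad L=-\partial_\alpha g^{\alpha\beta}\partial_\beta,\quad a^\alpha=g^{\alpha\beta}A_\beta,\quad W=a^\alpha A_\alpha+V.$$
Then $|(P-L)u|\le C\gamma\langle x\rangle^{-1}e[u]^{1/2}$. Put $e_\omega[U]=|\nabla U|^2+(|\omega|^2+r^{-2})|U|^2$.

We use Hardy's inequality in the forms
$$\int_{r>\rho}\frac{|u|^2}{r^2}\le4\int_{r>\rho}|\nabla u|^2,\qquad \int_{B_\rho}\frac{|u|^2}{r^2}\le4\int_{B_\rho}\Big|u_r+\frac ur\Big|^2. \tag{1}$$
In particular, for fixed $\rho$, $I(\rho)$ is equivalent to $\|u\|^2_{H^1([0,T]\times B_\rho)}$. Also $\|u\|_{LE^1}^2\approx\sup_{\rho\ge1}I(\rho)/\rho$ and $\iint|Pu|\,e[u]^{1/2}\le C\mathsf{FS}$.

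The energy is $E_t(\mathbf u)=\operatorname{Re}\langle P_0^tu,u\rangle-\int g^{00}|u_t|^2$. If $a$ and $W$ are real, then
$$\frac d{dt}E_t(\mathbf u)=2\operatorname{Re}\int Pu\,\bar u_t+O\Big(\int|\partial_tg||\partial u|^2+|\partial_ta||u||\partial u|+|\partial_tW||u|^2\Big). \tag{2}$$
Applying (2) to $L$, with $(P-L)u$ as part of the source, gives
$$\sup_{[0,T]}\|\mathbf u\|^2\le C\big(\|\mathbf u(0)\|^2+\mathsf{FS}+\|u\|_{LE^1}^2\big). \tag{3}$$
With Gronwall's inequality it also gives
$$\|\mathbf u(t)\|\le Ce^{C|t-s|}\big(\|\mathbf u(s)\|+\|Pu\|_{L^1([s,t];L^2)}\big). \tag{4}$$
Finally, $LE^*\subset L^2L^2$. So for boundedly overlapping intervals $J_j\subset[0,T]$ of length at most $\Lambda$,
$$\sum_j\|Pu\|_{L^1(J_j;L^2)}^2\le C_\Lambda\mathsf F^2. \tag{5}$$

## 2. One multiplier identity and two consequences

This section uses only (H1). For $\rho\ge1$ put
$$h=\frac{\rho}{\rho+r},\qquad w=rh,\qquad Z=g^{\alpha j}\frac{x_j}r\partial_\alpha,\qquad Mv=wZv+hv.$$
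This is the Morawetz multiplier of [St, MS], directed along the $g$-gradient of $r$ as in [MST, §3]. Note that $w'=h^2$.

**Lemma 2.** *We have*
$$2\operatorname{Re}\int Pv\,\overline{Mv}\,dx=\frac d{dt}\int\mathcal J\,dx+\int\big(\mathcal K+O(h\gamma e[v])\big)dx, \tag{6}$$
*where*
$$\mathcal J=2w\operatorname{Re}\big(v_t\,\overline{(v_r+v/r)}\big)+O(w\gamma e[v]),$$
$$\mathcal K=h^2\big(|v_t|^2+|v_r+v/r|^2\big)+(2h-h^2)|\nabla_{\rm ang}v|^2 .$$
*The implied constants are absolute where $\gamma\le1$. Moreover $\int\mathcal K\ge c_*\int_{B_\rho}e[v]$.*

*Proof.* Let $X=wZ$, $v^\alpha=g^{\alpha\beta}\partial_\beta v$ and $\mathcal L=v^\alpha\partial_\alpha\bar v$. The Leibniz rule gives
$$\begin{aligned}2\operatorname{Re}(Lv\,\overline{Mv})={}&\partial_\alpha\big(X^\alpha\mathcal L-2\operatorname{Re}v^\alpha\overline{Mv}\big)+2\operatorname{Re}v^\alpha\big(\partial_\alpha X^\beta\,\partial_\beta\bar v+\partial_\alpha h\,\bar v\big)\\&+(2h-\operatorname{div}X)\mathcal L-(Xg^{\alpha\beta})\partial_\alpha v\,\partial_\beta\bar v.\end{aligned}$$
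Since $r|h'|\le h$, replacing $L$ by $P$ on the left and $g$ by $m$ on the right produces only the stated errors. For $g=m$ the terms outside the divergence are
$$h^2(|v_t|^2+|v_r|^2)+(2h-h^2)|\nabla_{\rm ang}v|^2+h'\partial_r|v|^2=\mathcal K-\operatorname{div}\big(h|v|^2x/r^2\big).$$
The last assertion follows from (1), since $h\ge1/2$ on $B_\rho$. ∎

Fix a smooth nondecreasing $\chi_0$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\chi=\chi_0(r/R_0)$ and
$$Y(R)=\sup_{\rho\ge R}\frac1\rho\int_0^T\!\!\int_{B_\rho}e[\chi u]<\infty .$$

**Lemma 3** (exterior estimate). *For $R\ge1$,*
$$Y(R)\le C_*\sum_{t=0,T}\int\frac r{r+R}\,e[u]\,dx+C\mathsf{FS}+\frac CR\,\ell\,I(2R_0)^{1/2}.$$

*Proof.* Let $v=\chi u$, so that $e[v]\le C_*e[u]$. On $B_{2R_0}$, uniformly in $\rho$,
$$Pv=\chi Pu-2\chi'Zu+O(|u|),\qquad Mv=\chi wZu+O(|u|).$$
The product of the two terms containing $Zu$ is nonpositive. Hence
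$$2\operatorname{Re}(Pv\,\overline{Mv})\le C\big(\rho|Pu|+\mathbf 1_{B_{2R_0}}|u|\big)e[u]^{1/2}.$$
Integrate (6) over $[0,T]$ and divide by $\rho\ge R$. We obtain the asserted terms and one more, namely
$$C_*\iint\frac{\gamma}{r+\rho}\,e[v]\le C_*\sum_k\Big(\sup_{\Omega_k\setminus \bar B_{R_0}}\gamma\Big)Y(R)\le C_*\mathbf c\,Y(R).$$
Here we used $\Omega_k\subset B_{2^{k+1}+\rho}$. Take the supremum over $\rho$ and absorb this term. ∎

The next lemma is a version of the Rellich–Kato theorem; compare [KT]. We prove it because $A$ is complex and $g^{0j}$ is of long range.

**Lemma 4.** *Let $P$ be stationary and $\omega\in\mathbb R\setminus\{0\}$. If $U\in H^1$ and $P_\omega U=0$, then $U=0$.*

*Proof.* Let $\delta$ be a small absolute constant. Choose $R$ so that $\gamma\le\delta$ and $1/r\le\delta|\omega|$ for $r\ge R$. For $\lambda\ge1$ set
$$\psi=(\lambda r^{-1/4}-\delta|\omega|)_+,\qquad \varphi(r)=\int_{2R}^r\psi,\qquad v=e^{\varphi}\chi_0(r/R)e^{i\omega t}U.$$
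The weight $\varphi$ is constant for large $r$. So $v$ has finite energy and $Pv$ has compact support in $x$. Also $\mathcal J$ is independent of $t$. Letting $\rho\to\infty$ in (6) gives
$$(c_*-C_*\delta)\int e[v]\le2\operatorname{Re}\int Pv\,\overline{(rZv+v)}. \tag{7}$$
Conjugating $P$ by $e^\varphi$, we find
$$Pv=G+\psi^2(Zr)v-2\psi Zv+O\big(r^{-1}(\psi+\delta|\omega|)|v|\big),$$
where $G=e^\varphi[P,\chi_0(r/R)]e^{i\omega t}U$. We insert these terms into (7).

The term $G$ is supported in $R\le r\le2R$, where $\varphi\le0$. It contributes at most $C_U(\int e[v])^{1/2}$, with $C_U$ independent of $\lambda$.

For the second term, integrate by parts and use $r\psi'=-\frac14(\psi+\delta|\omega|)$ on $\{\psi>0\}$. Its contribution is
$$\int\big(-\psi^2-2r\psi\psi'+O(\delta)(\psi^2+\omega^2)\big)|v|^2=\int\big(-\tfrac12\psi^2+O(\delta)(\psi^2+\omega^2)\big)|v|^2 .$$

For the last two terms, use $C_*\psi|v||Zv|\le4r\psi|Zv|^2+C_*'\psi|v|^2/r$ and $1/r\le\delta|\omega|$. Together they contribute at most $C_*\delta\int(e[v]+\psi^2|v|^2)$.

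Since $e[v]\ge\omega^2|v|^2$, it follows that $\int e[v]$ is bounded uniformly in $\lambda$. But $\varphi(r)\to\infty$ as $\lambda\to\infty$ for each $r>2R$. Thus $U=0$ for $r>2R$, and (F1) finishes the proof. ∎

## 3. Freezing the coefficients: proof of (B)

Any sequence of operators satisfying (H1) has a subsequence with $g_n\to g$ in $C^1_{loc}$, $A_n\to A$ locally uniformly and $V_n\to V$ weak-$*$. We write $P_n\to P$. The limit satisfies (H1).

If the $P_n$ are stationary and satisfy (H3), so does $P$. Indeed, $(P_n)_0U\to P_0U$ in $\dot H^{-1}$ for $U\in C_c^\infty$ by Rellich's theorem, and such $U$ are dense.

**Lemma 5.** *For each $\eta>0$ there is $R\ge4R_0+1$ such that*
$$\|U\|^2_{L^2(B)}\le\eta\int_{B_R}e_\omega[U]+R\langle\omega\rangle^{-2}\|P_\omega U\|^2_{H^{-1}(B_R)}$$
*for all stationary $P$ satisfying (H1) and (H3), all $\omega\in\mathbb R$ and all $U\in H^1(B_R)$.*

*Proof.* Otherwise there are counterexamples $P_n,\omega_n,U_n$ with $R=n$ and $\|U_n\|_{L^2(B)}=1$. Then $\int_{B_n}e_{\omega_n}[U_n]\le1/\eta$, and in particular $\omega_n^2\le1/\eta$.

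Along a subsequence, $P_n\to P$, $\omega_n\to\omega$, and $U_n\to U$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. Therefore
$$P_\omega U=0,\qquad \|U\|_{L^2(B)}=1,\qquad \int_{\mathbb R^3}e_\omega[U]\le1/\eta .$$
If $\omega=0$, then $U\in\dot H^1$, contradicting (H3). If $\omega\ne0$, then $U\in H^1$, contradicting Lemma 4. ∎

Choose a real $\phi\in C_c^\infty(-1,1)$ with $\sum_j\phi(t-j)^2=1$. For $\Lambda\ge1$ let $\phi_j=\phi(t/\Lambda-j)$, which is supported in $J_j=[(j-1)\Lambda,(j+1)\Lambda]$.

If $J_j\subset[0,T]$, apply Lemma 5 for $P^{j\Lambda}$ to the time Fourier transform of $\phi_ju$. By Plancherel,
$$\|\phi_ju\|^2_{L^2(\mathbb R\times B)}\le\eta\int\!\!\int_{B_R}e[\phi_ju]+R\,\|P^{j\Lambda}(\phi_ju)\|^2_{H^{-1}(\mathbb R;H^{-1}(B_R))}.$$
We estimate the last norm using
$$P^{j\Lambda}(\phi_ju)=\phi_jPu+[P,\phi_j]u+(P^{j\Lambda}-P)(\phi_ju).$$

- The first term is bounded by $C\|Pu\|_{L^1(J_j;L^2)}$, since $L^1(\mathbb R)\subset H^{-1}(\mathbb R)$.
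- The second is bounded by $C\Lambda^{-1}\|u\|_{H^1(J_j\times B_R)}$.
- By (H4), the coefficients $g,a,W$ vary by $O(\epsilon\Lambda)$ on $J_j$. As $P$ is in divergence form, the third is bounded by $C\epsilon\Lambda\|u\|_{H^1(J_j\times B_R)}$.

Sum over $j$ using (5). The omitted indices involve only times within $2\Lambda$ of $0$ or $T$, where (4) applies. We get
$$\ell^2\le\big(2\eta+C_R(\Lambda^{-2}+\epsilon^2\Lambda^2)\big)I(R)+C_{R,\Lambda}\mathsf D^2 .$$
Choose $\Lambda$ large and then $\epsilon$ small. This proves (B), with $3\eta$ in place of $\eta$. ∎

## 4. Nontrapping

Let $p=g^{\alpha\beta}\zeta_\alpha\zeta_\beta$, where $\zeta=(\tau,\xi)$, and let $\Sigma=\{p=0\}\subset\mathbb R^4\times\mathbb S^3$. The field $|\zeta|^{-1}H_p$ induces a bounded Lipschitz vector field $H$ on $\mathbb R^4\times\mathbb S^3$, with flow $\Phi_s$. By (H1), $|Ht|\approx1$ on $\Sigma$, so null rays can be parametrized by $t$.

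For $r\ge R_0$ a ray has $|\dot x|=1+O(\mathbf c)$ and $|\ddot x|=O(\mathbf c/r)$, whence $(r^2)''\ge1$. In particular $r$ has no local maximum there. With (H2) this gives
$$\{t:r(t)\le\rho\}\text{ is an interval of length at most }T_0+6\rho\qquad(\rho\ge R_0). \tag{8}$$
Condition (H2) passes to limits $P_n\to P$, by continuous dependence for ordinary differential equations.

The next lemma is the standard propagation of defect measures; see [BDL] for rough metrics. We include the proof at our regularity.

**Lemma 6.** *Let $P_n\to P$ satisfy (H1) and (H2). Suppose that $u_n\rightharpoonup0$ in $H^1_{loc}(O)$ with defect measure $\mu$, and that $P_nu_n\to0$ in $L^2_{loc}(O)$. Then $\mu$ is carried by $\Sigma$. If $K\subset\Sigma$ is compact and its orbit between $0$ and $s$ lies over $O$, then $\mu(K)\le C\mu(\Phi_sK)$.*

*Proof.* Pairing $P_nu_n$ with $Q_0u_n$, for $Q_0$ of order zero, gives $p\mu=0$.

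Let $\phi\in C_c^\infty(O\times\mathbb S^3)$ be real. Let $Q$ be symmetric, with compactly supported kernel and principal symbol $q=|\zeta|\phi$. Then $2\operatorname{Im}\langle L_nu_n,Qu_n\rangle=\langle i[L_n,Q]u_n,u_n\rangle$, where
$$[L_n,Q]=D_\alpha g_n^{\alpha\beta}[D_\beta,Q]+D_\alpha[g_n^{\alpha\beta},Q]D_\beta+[D_\alpha,Q]g_n^{\alpha\beta}D_\beta .$$
This form on $H^1$ is linear in $g_n$. By (F3) it is bounded by a local $C^1$ norm of $g_n$. Approximating $g$ in $C^1$ by smooth metrics, we see that its value at $u_n$ tends to $\int H_pq\,d\mu$.

On the other hand, $L_nu_n+2a_n^\alpha D_\alpha u_n\to0$ in $L^2_{loc}$. Hence
$$\int(H+b)\phi\,d\mu=0,\qquad b=H_p|\zeta|+4\operatorname{Im}a^\alpha\zeta_\alpha .$$
By mollification this remains true for Lipschitz $\phi$ with $H\phi$ continuous. Apply it to
$$\phi_s=\exp\Big(\int_0^sb\circ\Phi_\sigma\,d\sigma\Big)\,\phi\circ\Phi_s ,\qquad\text{for which }\ \partial_s\phi_s=(H+b)\phi_s.$$
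Thus $\int\phi_s\,d\mu$ is constant while the supports stay over $O$. Finally $|b|\le C\gamma/\langle x\rangle$, so $\int|b|\,ds\le C$ along every null ray by (8). Let $\phi$ decrease to the indicator function of $\Phi_sK$. ∎

**Lemma 7.** *Under (H1) and (H2),*
$$I(2R_0)\le C\Big(\int_0^T\!\!\int_{B\setminus B_{2R_0}}e[u]+\ell^2+\mathsf D^2\Big).$$

*Proof.* Let $J=(-T_0-18R_0-1,\,2)$, $O=J\times B$ and $O'=O\cap\{r>2R_0\}$. We claim that for each $\eta>0$, uniformly in $P$,
$$\|u\|_{H^1([0,1]\times B_{2R_0})}\le\eta\|u\|_{H^1(O)}+C_\eta\big(\|u\|_{H^1(O')}+\|u\|_{L^2(O)}+\|Pu\|_{L^1(J;L^2)}\big).$$
If not, there are $P_n\to P$ and $u_n$, bounded in $H^1(O)$, for which the left side is $1$ and the bracket tends to $0$. Subtract from $u_n$ the solution with source $P_nu_n$ and zero data. By (4) this changes $u_n$ by $o(1)$ in $H^1(O)$, so we may assume $P_nu_n=0$.

The defect measure vanishes over $O'$. By (8), every ray over $[0,1]\times\bar B_{2R_0}$, followed backwards, reaches $r=3R_0$ without leaving $O$. By Lemma 6 the measure vanishes over $[0,1]\times\bar B_{2R_0}$ as well. So the left side tends to $0$, a contradiction.

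Square the claim and sum over the integer translates of $J$ contained in $[0,T]$, using (5). Use (4) near the endpoints. For small $\eta$ the first term on the right is absorbed. ∎

## 5. Proof of Theorem 1

Let $R\ge4R_0+1$. Since $\chi=1$ outside $B_{2R_0}$, Lemmas 7 and 3 give
$$I(R)\le C\big(RY(R)+\ell^2+\mathsf D^2\big)\le C\ell\,I(R)^{1/2}+C\ell^2+CR(\mathsf D^2+\mathsf{DS}),$$
with $C$ independent of $R$. This proves (A).

Take $\eta=1/(2C_1)$ in (B), which fixes $R$ and $\epsilon_0$. Then (A) and (B) give $I(R)\le C(\mathsf D^2+\mathsf{DS})$. By Lemma 3 again,
$$\|u\|_{LE^1}^2\le C\big(I(R)+Y(R)\big)\le C(\mathsf D^2+\mathsf{DS}).$$
By (3), $\mathsf S^2\le C(\mathsf D^2+\mathsf{DS})$. Since $\mathsf S$ is finite, $\mathsf S\le C\mathsf D$. ∎

## 6. Exponential dichotomy and trichotomy

**Theorem 8** ([MST, Theorems 2.16 and 2.17]). *Assume (H1)–(H4) and $\|(0,\operatorname{Im}A,\operatorname{Im}V)\|_{AF}\le\epsilon$. If $\epsilon$ is small in terms of $R_0,M_0,T_0,K_0$, there are $C,\alpha>0$, depending only on these parameters, with the following properties.*

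*(a) If $\mathsf D_0<\infty$ on $[0,\infty)$, then either $\mathsf S\le C\mathsf D_0$ on $[0,\infty)$, or $\|\mathbf u(t)\|\ge e^{\alpha t}\mathsf D_0$ for all large $t$.*

*(b) The negative index $\kappa$ of $E_t$ is finite and independent of $t$. The space of solutions of $Pu=0$ splits as $S^+\oplus S^0\oplus S^-$, with $\dim S^\pm=\kappa$. The components of any solution satisfy*
$$\|\mathbf u^0(t)\|\le C\|\mathbf u(s)\|\ \text{ for all }s,t,\qquad \|\mathbf u^\pm(t)\|\le Ce^{-\alpha|t-s|}\|\mathbf u(s)\|\ \text{ for }\pm(s-t)\ge0.$$

In [MST], part (b) rests on Pontryagin's invariant subspace theorem, perturbation of spectral projections and a Perron iteration. We instead use the energy as an indefinite Lyapunov form, a classical device for ordinary differential equations [Co], and count dimensions. Step 3 follows [MST].

*Proof.* Let $\nu(\mathbf u)=\|u\|_{L^2(B)}$. For a small $\delta$, fixed in Step 1, put $R_1=R_0e^{\pi/(2\delta)}$ and
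$$E_t^\pm(\mathbf u)=E_t(\mathbf u)\pm\Big(\frac14\int_{r>R_1}|\partial u|^2+\delta\|\mathbf u\|^2\Big).$$
The exterior term is needed because (H4) does not make $\langle x\rangle\partial_tg$ of size $\epsilon$ at large distances.

**Step 1: definite subspaces.** By (H1) and (1), the region $r>R_0$ contributes at least $\frac12\int_{r>R_0}|\partial u|^2$ to $E_t$. Hence, for small $\delta$,
$$E_t^-(\mathbf u)\ge c\|\mathbf u\|^2-C\nu(\mathbf u)^2. \tag{9}$$
The operator $P_0^t:\dot H^1\to\dot H^{-1}$ differs from its symmetric part by $O(\epsilon)$. By (H3) and the spectral theorem, $\mathcal E=\mathcal E_t^+\oplus\mathcal E_t^-$, with $\pm E_t\ge c_0\|\cdot\|^2$ on $\mathcal E_t^\pm$. By (9) and Rellich's theorem, $\kappa(t)=\dim\mathcal E_t^-$ is finite.

Let $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, where $\vartheta$ is $\delta\log(r/R_0)$ truncated to $[0,\pi/2]$. Since $r|\nabla\chi_i|\le\delta$, Hardy's inequality gives the localization formula
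$$E_t(\mathbf u)=E_t(\chi_1\mathbf u)+E_t(\chi_2\mathbf u)+O(\delta)\|\mathbf u\|^2,$$
and likewise for $\|\mathbf u\|^2$. Also
$$E_t(\chi_2\mathbf u)\ge\tfrac12\|\chi_2\mathbf u\|^2\ge\tfrac12\int_{r>R_1}|\partial u|^2 .$$
Fix $\delta$ small. Then $E_t^-(\mathbf u)\ge c\|\mathbf u\|^2$ if $\chi_1\mathbf u\in\mathcal E_t^+$, and $E_t^+(\chi_1\mathbf u)\le-c\|\mathbf u\|^2$ if $\mathbf u\in\mathcal E_t^-$. Thus:

- $G_t^+=\{\mathbf u:\chi_1\mathbf u\in\mathcal E_t^+\}$ has codimension at most $\kappa(t)$, and $E_t^-\ge c\|\cdot\|^2$ on it;
- $G_t^-=\chi_1\mathcal E_t^-$ has dimension $\kappa(t)$, and $E_t^+\le-c\|\cdot\|^2$ on it.

**Step 2: almost conservation.** We claim that for $s,t$ in either order,
$$E_t^-(\mathbf u(t))\le E_s^+(\mathbf u(s))+C\mathsf F^2. \tag{10}$$
We may assume $\{s,t\}=\{0,T\}$. For $R\gg R_1$, apply (2) to the operator with coefficients $g$, $\operatorname{Re}a$ and $\mathbf 1_{B_R}\operatorname{Re}(W-V_1)$. Call its energy $\tilde E$.

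Apart from the term containing $Pu$, the integrands in (2) are at most $C_R\epsilon\,e[u]$ on $B_R$ and at most $C_*\gamma e[u]/r$ outside. So
$$|\tilde E_T-\tilde E_0|\le C\mathsf{FS}+C_R\epsilon\mathsf S^2+C_*\mathbf c\,Y(R).$$
Theorem 1 gives $\mathsf S\le C\mathsf D$. By Lemma 3 and (1),
$$Y(R)\le C_*\sum_{t=0,T}\int_{r>R_1}|\partial u|^2+\frac CR\mathsf D^2+C\mathsf{FD},$$
$$|\tilde E_t-E_t|\le C_*\mathbf c\int_{r>R_1}|\partial u|^2+C\epsilon\|\mathbf u\|^2 .$$
Since $\mathbf c$ is small, (10) follows by taking $R$ large and then $\epsilon$ small.

By (10), no nonzero solution of $Pu=0$ has $\mathbf u(s)\in G_s^-$ and $\mathbf u(t)\in G_t^+$. Hence $\kappa(s)\le\kappa(t)$, and $\kappa$ is constant.

**Step 3: proof of (a).** By (9) and (10),
$$\|\mathbf u(T)\|^2\le C\big(\mathsf D_0^2+\nu(\mathbf u(T))^2\big).$$
So by Theorem 1 the function $y(T)=\int_0^T\nu(\mathbf u)^2dt$ satisfies $y\le C(\mathsf D_0^2+y')$.

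If $y$ is unbounded, then eventually $y'\ge y/(2C)$. Thus $\|\mathbf u\|^2\ge cy'$ grows at a fixed exponential rate. If $y$ is bounded, then $\nu(\mathbf u(T_n))\to0$ for some $T_n\to\infty$. Theorem 1 on $[0,T_n]$ then gives $\mathsf S\le C\mathsf D_0$.

**Step 4: the subspaces.** From now on $Pu=0$. Let $\mathcal B^\pm$ be the space of solutions that are bounded as $t\to\pm\infty$. Let $S^\mp$ be the space of solutions for which $\|\mathbf u\|^2$ is integrable near $\pm\infty$. By (4), these tend to $0$ there, so $S^\mp\subset\mathcal B^\pm$. Put $S^0=\mathcal B^+\cap\mathcal B^-$. Each statement below has a time-reversed counterpart.

By (a), started at time $s$,
$$\|\mathbf u(t)\|\le C\|\mathbf u(s)\|\qquad(\mathbf u\in\mathcal B^+,\ t\ge s). \tag{11}$$
Letting $s\to-\infty$ shows that $\mathcal B^+\cap S^+=0$.

For $\mathbf u\in S^-$, letting $s\to+\infty$ in (10) gives $E_t^-(\mathbf u(t))\le0$. So $\|\mathbf u\|\le C\nu(\mathbf u)$ by (9). Theorem 1 now shows that $z(s)=\int_s^\infty\|\mathbf u\|^2$ satisfies
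$$z(s)\le C\|\mathbf u(s)\|^2=-Cz'(s).$$
Since $\|\mathbf u(t)\|^2\le Cz(t)$ by (4), we obtain
$$\|\mathbf u(t)\|\le Ce^{-\alpha(t-s)}\|\mathbf u(s)\|\qquad(\mathbf u\in S^-,\ t\ge s). \tag{12}$$

**Step 5: counting dimensions.** First, $\operatorname{codim}\mathcal B^+\le\kappa$. Indeed, any $(\kappa+1)$-dimensional space of solutions contains, for each $n$, a solution with $\|\mathbf u(0)\|=1$ and $\mathbf u(n)\in G_n^+$. By (10), $\|\mathbf u(n)\|\le C$. By Theorem 1, $\|\mathbf u\|\le C$ on $[0,n]$. A limit point is a nonzero element of $\mathcal B^+$.

Second, $\dim S^-\ge\kappa$. The solutions with $\mathbf u(n)\in G_n^-$ form a $\kappa$-dimensional space. By (10) they satisfy $E_t^-(\mathbf u(t))\le-c\|\mathbf u(n)\|^2$ for all $t$. Consequently
$$\|\mathbf u(t)\|\le C\nu(\mathbf u(t)),\qquad \|\mathbf u(n)\|\le C\|\mathbf u(0)\|,\qquad \int_0^n\|\mathbf u\|^2\le C\|\mathbf u(0)\|^2,$$
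the last by Theorem 1. Choose bases that are orthonormal at $t=0$, and take weak limits along a subsequence as $n\to\infty$. The limits are independent by the first inequality, since $\nu$ is weakly sequentially continuous. They lie in $S^-$ by the third.

Time reversal gives $\dim S^+\ge\kappa$. Since $\mathcal B^+\cap S^+=0$, the space $S^+$ is a complement of $\mathcal B^+$ and has dimension $\kappa$. Likewise $S^-$ is a complement of $\mathcal B^-$, of dimension $\kappa$. As $S^-\subset\mathcal B^+$, we get $\mathcal B^+=S^0\oplus S^-$. This is the splitting.

Finally, (4), (11) and the time reversal of (12) give
$$ce^{\alpha\Lambda}\|\mathbf u^+(s)\|\le\|\mathbf u^+(s+\Lambda)\|\le C_\Lambda\|\mathbf u(s)\|+C\|\mathbf u(s)-\mathbf u^+(s)\|.$$
Taking $\Lambda$ large yields $\|\mathbf u^+(s)\|\le C\|\mathbf u(s)\|$. The same holds for $\mathbf u^-$, and hence for $\mathbf u^0$. Together with (11), (12) and their time reversals, this proves (b). ∎

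## 7. The stationary case

Let $P$ be stationary. Constants may now depend on $P$. Let $0\ne U\in H^1_{loc}$ solve $P_\omega U=0$.

We call $U$ a *negative eigenfunction* if $\operatorname{Im}\omega<0$ and $U\in L^2$, in which case $U\in H^1$. We call $\omega\in\mathbb R$ a *resonance* if there is such a solution $U$ with
$$\sup_{\rho\ge1}\frac1\rho\int_{B_\rho}e_\omega[U]<\infty,\qquad \lim_{\rho\to\infty}\frac1\rho\int_{B_\rho}\big(|(\partial_r+i\omega)U|^2+r^{-2}|U|^2\big)=0.$$
For $\omega\neq0$ this is the outgoing radiation condition of [MST]. For $\omega=0$ it is, by Caccioppoli's inequality, the condition $U\in\mathcal{LE}^1_0$ used in [MST, §6], which includes zero eigenfunctions.

**Theorem 9** ([MST, Theorem 2.12]). *Let $P$ be stationary and satisfy (H1) and (H2). Then $\mathsf S\le C\mathsf D_0$ holds uniformly in $T$ if and only if $P$ has no negative eigenfunctions and no real resonances. If $A$ and $V$ are real, it suffices to exclude negative eigenfunctions and a zero resonance.*

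*Proof.* **Necessity.** A negative eigenfunction gives an exponentially growing solution. Given a resonance, let
$$u=\chi_0\big(4(t-\langle x\rangle)/T\big)e^{i\omega t}U.$$
It has zero data, and on $[0,T]$,
$$|Pu|\le CT^{-1}\mathbf 1_{B_T}\big(|(\partial_r+i\omega)U|+r^{-1}|U|+(\gamma+\langle x\rangle^{-1})e_\omega[U]^{1/2}\big).$$
Thus $\mathsf D_0=o(T^{1/2})$, while $\mathsf S\ge cT^{1/2}$.

**Sufficiency for real $A,V$.** The operator $P_0:\dot H^1\to\dot H^{-1}$ is an injective compact perturbation of $D_ig^{ij}D_j$. So (H3) holds and Theorem 8 applies.

The space $S^+$ is finite dimensional and invariant under time translation. If nonzero, it would contain a mode $e^{i\omega t}U$ with $U$ a negative eigenfunction. Hence $\kappa=0$ and $G_t^+=\mathcal E$. Now (10) gives $\mathsf D\le C\mathsf D_0$, and Theorem 1 applies.

**Sufficiency in general.** We use a limiting absorption argument.

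*Step 1: two a priori bounds.* Local energy decay holds for operators of small $AF$ norm [MT]. This also follows from (6) and (2), which in that case give
$$\|u\|_{LE^1}^2\le C_*(\sup\|\mathbf u\|^2+\mathsf{FS}),\qquad \sup\|\mathbf u\|^2\le C_*(\mathsf D_0\mathsf S+\mathbf c\|u\|_{LE^1}^2).$$
Choose such an operator $\tilde P$ that agrees with $P$ on the support of a cutoff $\tilde\chi$, where $\tilde\chi=1$ outside a large ball $B'=B_{R'}$. Applying its estimate to $\tilde\chi u$ and using (3), we get
$$\mathsf S\le C\big(\mathsf D_0+I(R')^{1/2}\big). \tag{13}$$

Next, the multiplier $wu_t$ gives, up to errors of the same form as in (6),
$$2\operatorname{Re}\int Pu\,w\bar u_t=\frac d{dt}\int w\big(|u_t|^2+|u_r+u/r|^2+|\nabla_{\rm ang}u|^2\big)+2\operatorname{Re}\int h^2u_t\overline{(u_r+u/r)} .$$
Adding (6) completes the square $|u_t+u_r+u/r|^2$ in both integrals. The main boundary term at time $T$ is then nonnegative. Therefore
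$$\frac1\rho\int_0^T\!\!\int_{B_\rho}|u_t+u_r+u/r|^2\le C\mathsf D_0\mathsf S+C\theta(\rho)\mathsf S^2, \tag{14}$$
where $\theta(\rho)=\sum_k\min(1,2^k/\rho)\sup_{\Omega_k}\gamma$ decreases to $0$.

*Step 2: reduction to a resolvent bound.* By (13) it suffices to show that $I(R')\le C\mathsf D_0^2$. Subtract $\tilde\chi\tilde u$ from $u$, where $\tilde P\tilde u=Pu$ and $\tilde u$ has the data of $u$. This reduces us to data and sources supported in $\bar B'$, with the source in $L^1L^2+L^2L^2$.

Duhamel's formula reduces the $L^1L^2$ part to the case of data. A time cutoff and finite speed of propagation turn data into a source. So we may assume that the data vanish and that $f=Pu\in L^2(\mathbb R_+\times B'')$ for a fixed ball $B''$.

For $\operatorname{Im}\omega<0$, the operator $P_\omega:H^1\to H^{-1}$ is an injective compact perturbation of the invertible operator $D_ig^{ij}D_j-\omega^2$. So it has a holomorphic inverse. By (4), $\hat u=P_\omega^{-1}\hat f$ in some half-plane $\operatorname{Im}\omega\le-\beta$. By the Paley–Wiener theorem it now suffices to prove
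$$\int_{B'}e_\omega[U]\le C\|P_\omega U\|_{L^2}^2\qquad\big(U\in H^1,\ \operatorname{supp}P_\omega U\subset\bar B'',\ -\beta\le\operatorname{Im}\omega<0\big).$$

Suppose instead that $\int_{B'}e_{\omega_n}[U_n]=1$ and $P_{\omega_n}U_n\to0$, with $\sigma_n=-\operatorname{Im}\omega_n\to\sigma$. Apply (13) and (14) to $\sigma_n^{1/2}e^{i\omega_nt}U_n$ on $[-T,0]$, and let $T\to\infty$. For $\rho\ge1$ this gives
$$\frac1\rho\int_{B_\rho}e_{\omega_n}[U_n]+\sigma_n\int e_{\omega_n}[U_n]\le C,\qquad \limsup_n\frac1\rho\int_{B_\rho}\big|(\partial_r+i\omega_n+r^{-1})U_n\big|^2\le C\theta(\rho). \tag{15}$$

*Step 3: bounded frequencies.* Suppose $\omega_n\to\omega$ along a subsequence. By elliptic regularity we may assume $U_n\to U\ne0$ in $H^1_{loc}$. If $\sigma>0$, then (15) shows that $U$ is a negative eigenfunction. If $\sigma=0$, it shows that $\omega$ is a resonance; for $\omega=0$ use also (1). Both are excluded.

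*Step 4: unbounded frequencies.* If $|\omega_n|\to\infty$, then $e^{i\omega_nt}U_n\rightharpoonup0$ in $H^1_{loc}(\mathbb R^4)$. Lemma 6 applies to its defect measure $\mu$. For large $\rho$ put $\mathfrak m=\int_{-\rho}^0e^{2\sigma t}dt$ and
$$K=\Sigma\cap\{-\rho\le t\le0,\ r\le R'\},$$
$$\mathcal I=\Sigma\cap\{-2\rho\le t\le0,\ R'\le r\le C\rho,\ dr/dt\le0\}.$$
The normalization of $U_n$ gives $\mu(K)\ge c\mathfrak m$. On $\mathcal I$ we have $dr/dt=-\xi_r/\tau+O(\mathbf c)$, where $\xi_r=\xi\cdot x/r$. So $|\tau+\xi_r|\ge1/2$ there, and (15) gives $\mu(\mathcal I)\le C\mathfrak m\rho\,\theta(\rho)$.

By (8) and the convexity of $r^2$, every orbit through $K$ spends time at least $c\rho$ in $\mathcal I$. Every orbit spends time at most $C$ in $K$. By Fubini's theorem and Lemma 6,
$$c\rho\,\mu(K)\le\int\mu(K\cap\Phi_{-s}\mathcal I)\,ds\le C\int\mu(\Phi_sK\cap\mathcal I)\,ds\le C\mu(\mathcal I).$$
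Hence $\theta(\rho)\ge c$ for all large $\rho$, a contradiction. ∎
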